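\documentclass{amsart}
\usepackage{mathrsfs,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pbm}{Open Problem}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Hy}{\mathbf{H}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\dimh}{\dim_{_{\rm H}}}

\begin{document}

\title[Slices in Curved Space]{Slices of Brownian Sheet in Curved Space:\\
Recurrence, and Transience}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each slice of a Brownian sheet can be rolled onto a Riemannian manifold.
We find all simply connected symmetric spaces, and all complete hyperbolic
manifolds, on which every rolled slice is transient. Hyperbolic $3$-space is
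not among them, and neither is $\Hy^2\times\R^4$. For hyperbolic manifolds of
dimension $d\ge4$, the phase transition occurs when the conical limit set
has dimension $d-3$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\{B(s,t)\}_{s,t\ge0}$ be a Brownian sheet in $\R^d$, and consider its
normalized \emph{slices},
\begin{equation}
W^s(t):=s^{-1/2}B(s,t)\qquad(s>0).
\end{equation}
Each is a standard Brownian motion. After a logarithmic change of $s$, they
form the Ornstein--Uhlenbeck process on Wiener space. A property that is
shared by all slices is said to hold \emph{quasi-surely}.

Let $M$ be a complete, locally symmetric Riemannian manifold of dimension $d$,
with a base point $o$. We write $|x-y|$ for the distance in $M$, and
$|x|:=|x-o|$. The canonical construction of Brownian motion on $M$, due to
Eells, Elworthy, and Malliavin, rolls $M$ without slipping along a Euclidean
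Brownian path \cite{Mal}. If we roll along $W^s$, then we obtain a Brownian
motion $X(s,\cdot)$ on $M$, and $X$ has a jointly continuous version. The
subject of this paper is the set of \emph{recurrent slices},
\begin{equation}
\mathcal R(M):=\Big\{s>0:\ \liminf_{t\to\infty}|X(s,t)|<\infty\Big\}.
\end{equation}

The flat case was settled by Fukushima \cite{Fuk} and K\^ono \cite{Kono}:
\begin{equation}\label{eq:FK}
\mathcal R(\R^d)=\varnothing\ \text{ a.s.}\quad\Longleftrightarrow\quad d\ge5.
\end{equation}
Dalang and Khoshnevisan \cite{DK} proved that, when $d\le4$, the values of $s$
with $\liminf_{t\to\infty}|B(s,t)|=0$ are a.s.\ dense.
Khoshnevisan \cite{Kh} studied the escape rates of the transient slices, and
asked to what extent the theory of slices extends to non-linear equations.
Rolling is the basic non-linear equation of stochastic differential geometry.

Brownian motion on hyperbolic space $\Hy^d$ escapes at linear speed, and its
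return probabilities decay exponentially. One might therefore expect that
negative curvature makes all slices transient. Our first result shows that it
need not, and extends \eqref{eq:FK} to all symmetric spaces. Compact factors
have no bearing on $\mathcal R(M)$, so we omit them.

\begin{thm}\label{thm:sym}
Let $M$ be a simply connected symmetric space with no compact factor. If $M$
is one of
\begin{equation}\label{eq:list}
\R^k\ \ (k\le4),\qquad \Hy^2\times\R^k\ \ (0\le k\le4),\qquad
\Hy^2\times\Hy^2,\qquad \Hy^3,
\end{equation}
then $\mathcal R(M)$ a.s.\ contains a dense $G_\delta$ subset of $(0,\infty)$.
In all other cases, $\mathcal R(M)=\varnothing$ a.s.
\end{thm}

\begin{rems}
\begin{enumerate}
\item The six-dimensional space $\Hy^2\times\R^4$ has recurrent slices. The
four-dimensional spaces $\Hy^4$ and $\Hy^3\times\R$ have none.
\item Rolling on $\Hy^2$ and $\Hy^3$ is a linear equation in
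$\mathrm{SL}_2(\R)$ and $\mathrm{SL}_2(\mathbf C)$. Thus, Furstenberg's
theorem on the exponential growth of random matrix products does not hold
quasi-surely.
\item The closest earlier work that we know is by Gorodetski and Kleptsyn
\cite{GK}. They consider random products in $\mathrm{SL}_2(\R)$ that depend
smoothly and monotonically on a parameter. They prove that, in the absence of
uniform hyperbolicity, the lower Lyapunov exponent vanishes on a dense
$G_\delta$ set. See also Goldsheid and Sodin \cite{GS}. The picture of a
product whose second half cancels its first appears in \cite{GK}. There,
cancellation is a single real constraint. Each of the three maximal spaces in
\eqref{eq:list} calls for two constraints, and two is the critical number.
\item The answer depends on the construction of the process, and not only on
its law. If the slices drive horospherical coordinates on $\Hy^d$, then all of
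them are transient, because the height is a slice plus a drift. Unlike rolling,
that construction singles out a point at infinity.
\end{enumerate}
\end{rems}

Next, let $M=\Gamma\backslash\Hy^d$ be a complete hyperbolic manifold. The group
$\Gamma$ need not be finitely generated. Brownian motion on $M$ is recurrent if
and only if the Poincar\'e series $\sum_{y\in\Gamma o}e^{-a|y|}$ diverges at
$a=d-1$; see Sullivan \cite{Sul}. Let $\delta(M)$ denote the Hausdorff
dimension of the conical limit set of $\Gamma$. It is zero when $\Gamma$ is
elementary, and otherwise it is the critical exponent of the Poincar\'e series
[Appendix \ref{app:K}].

\begin{thm}\label{thm:hyp}
Let $M$ be a complete hyperbolic manifold of dimension $d\ge2$. Then,
\begin{equation}
\mathcal R(M)=\varnothing\ \text{ a.s.}\quad\Longleftrightarrow\quad
d\ge4\ \text{ and }\ \delta(M)\le d-3.
\end{equation}
In all other cases, $\mathcal R(M)\ne\varnothing$ a.s.
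\end{thm}

As in \eqref{eq:FK}, the threshold moves by two. Here, however, the critical
case $\delta(M)=d-3\ge1$ is transient, whether or not the series diverges.

Section \ref{sec:prelim} collects the estimates that are used throughout. The
two halves of Theorem \ref{thm:sym} are proved in Sections \ref{sec:trans} and
\ref{sec:rec}. The proof of recurrence replaces the usual two-point estimates
by a count of planar condensers in Wiener space. Theorem \ref{thm:hyp} is
proved in Section \ref{sec:hyp}, and Section \ref{sec:open} lists some
questions. The geometric facts that we quote are stated in the appendices.

The letter $c$ denotes a positive, finite constant that may change from one use
to the next. In $\Hy^d$ we always write $m:=d-1$, and identify the boundary with
the sphere $\Sp^m$. Rescaling the metric of a factor of $M$ only changes the
units of length and time in that factor. This affects nothing but constants in
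the proofs, so we give all hyperbolic factors curvature $-1$.

\section{Preliminary Estimates}\label{sec:prelim}

\subsection{Shifts}
Write $M=G/K$, where $G$ is a matrix group with Cartan decomposition
$\mathfrak g=\mathfrak k\oplus\mathfrak p$. Let $E_1,\dots,E_d$ be an
orthonormal basis of $\mathfrak p$. Rolling along a Brownian motion $W$ means
solving
\begin{equation}\label{eq:sde}
dg_t=g_t\sum_iE_i\circ dW_i(t),\qquad g_0=I,\qquad X_t:=g_to.
\end{equation}
We put $g_{a,b}:=g_a^{-1}g_b$, denote by $\mathscr F_t$ the filtration of $W$,
and write $g^s$ for the solution driven by $W^s$.

Since \eqref{eq:sde} is linear, Kolmogorov's criterion shows that
$\sup_{s\in[1,2],\,t\le2}|X(s,t)|$ has exponential moments of all orders. By the
Borel--Cantelli lemma, almost surely,
\begin{equation}\label{eq:mod}
\sup_{1\le s\le2}\ \sup_{a,b\le T,\ |a-b|\le1}|X(s,a)-X(s,b)|=o(\log T).
\end{equation}

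Let $h$ be a Cameron--Martin path, with norm $|h|:=\|\dot h\|_{L^2}$. We identify
$\dot h_t$ with the matrix $\sum_i\dot h_i(t)E_i$. For any continuous path $g$ in
$G$, define $S_hg:=yg$, where $\dot y=y\,g\dot hg^{-1}$ and $y_0=I$. Then
$S_hS_{h'}=S_{h+h'}$, and replacing $W$ by $W+h$ replaces $g$ by $S_hg$. Iteration
yields
\begin{equation}\label{eq:dyson}
(S_hg)_{a,b}=\sum_{k\ge0}\ \int_{a<t_1<\dots<t_k<b}
g_{a,t_1}\dot h_{t_1}g_{t_1,t_2}\cdots\dot h_{t_k}g_{t_k,b}\,dt_1\cdots dt_k.
\end{equation}
Say that $g$ is \emph{$Q$-straight} on an interval $J$ if, in the operator norm,
\begin{equation}\label{eq:straight}
\|g_{a,t}\|\,\|g_{t,b}\|\le Q\,\|g_{a,b}\|\qquad\text{for all $a\le t\le b$ in $J$.}
\end{equation}

\begin{lem}\label{lem:straight}
Suppose $g$ is $Q$-straight on $J$, and $q:=Q\int_J\|\dot h_t\|\,dt\le1/4$. Then
$\|(S_hg)_{a,b}-g_{a,b}\|\le2q\|g_{a,b}\|$ for all $a\le b$ in $J$. In
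particular, $S_hg$ is $5Q$-straight on $J$.
\end{lem}

\begin{proof}
The $k$th term of \eqref{eq:dyson} has norm at most $q^k\|g_{a,b}\|/k!$.
\end{proof}

\subsection{Capacity}
Let $D$ be the Malliavin derivative, $\mathcal N$ the number operator, and $\D$
the space of Wiener functionals with $\|f\|_\D^2:=\E f^2+\E|Df|^2<\infty$. For a
Borel set $A$ of paths and $\lambda\ge1$, define
\[
\Cp_\lambda(A):=\inf\left\{\E f^2+\lambda^{-1}\E|Df|^2:\ f\ge1
\text{ a.s.\ on }\{g\in A\}\right\},\qquad\Cp:=\Cp_1.
\]
The following is classical.

\begin{lem}\label{lem:cap}
Let $\mathcal S(A):=\{s>0:\ g^s\in A\}$.
\begin{enumerate}
\item If $A$ is open, then
$\P\{\mathcal S(A)\cap[1,2]\ne\varnothing\}\le c\,\Cp(A)$.
\item $\mathcal S(A)$ meets $[1,1+\lambda^{-1}]$ with probability at least
$c\,\Cp_\lambda(A)$.
\item If zero is the only $\phi\in\D$ that vanishes on $\{g\in A\}$, then
$\mathcal S(A)$ is a.s.\ dense.
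\end{enumerate}
\end{lem}

\begin{proof}
In (1) it suffices to consider rational $s$, and then the bound is the maximal
inequality for the Ornstein--Uhlenbeck process \cite{Fuk}.

In the time scale $s=e^{2r}$, that process has generator $-\mathcal N$. Let
$\sigma$ be the infimum of those $r>0$ for which it spends positive time in
$\{g\in A\}$ during $[0,r]$. By the Feynman--Kac formula, the functions
$u_n:=\lambda(\lambda+\mathcal N+n\mathbf 1_{\{g\in A\}})^{-1}1$ decrease to
$u:=1-\E[e^{-\lambda\sigma}\,|\,W^1]$. They satisfy
\[
\lambda\E u_n^2+\E|Du_n|^2+n\E[u_n^2;\,g\in A]=\lambda\E u_n.
\]
Hence $u\in\D$, $u$ vanishes on $\{g\in A\}$, and the choice $f=1-u$ gives
$\Cp_\lambda(A)\le\E e^{-\lambda\sigma}$. By stationarity,
$\P\{\sigma<kr\}\le k\P\{\sigma<r\}$, and (2) follows. In (3) we have $u=0$, and
so $\sigma=0$ a.s.
\end{proof}

For an open set $A$, let $\Delta_A:=\inf\{|h|:\ S_hg\in A\}$. This is
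$1$-Lipschitz in Cameron--Martin directions, so $\Delta_A\wedge1\in\D$ and its
derivative has norm at most one \cite{ES}. The choice $f=(1-\Delta_A/\e)^+$ yields
\begin{equation}\label{eq:tube}
\Cp(A)\le2\e^{-2}\,\P\{\Delta_A<\e\}\qquad(0<\e<1).
\end{equation}

\subsection{Hyperbolic Brownian Motion}
In $\Hy^d$, let $(x|y)_p:=\frac12(|x-p|+|y-p|-|x-y|)$ be the Gromov product. If
$x$ and $y$ subtend the angle $\vartheta$ at $p$, then the law of cosines gives
\begin{equation}\label{eq:cos}
(x|y)_p\le\log\big(\sqrt2/\sin(\vartheta/2)\big).
\end{equation}
Let $\mathscr G_t$ be generated by all distances $|X_u-X_v|$ with $u$ and $v$ on
the same side of $t$. Rotating the increments of $W$ after time $t$ preserves
these distances, as well as the law of $W$. Thus, for $a\le t\le b$,
\begin{equation}\label{eq:angle}
\P\{(X_a|X_b)_{X_t}\ge\log(1/\e)\mid\mathscr G_t\}\le c\e^m.
\end{equation}
The same argument applies at stopping times.

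We use three more standard facts without comment. First, the reversed path
$t\mapsto g_T^{-1}g_{T-t}$ has the same law as $g$ on $[0,T]$. Second, for fixed
$x$, the \emph{radial process} $r_t=|x-X_t|$ solves
\begin{equation}\label{eq:rad}
dr_t=d\beta_t+\tfrac m2\coth r_t\,dt,
\end{equation}
where $\beta$ is a linear Brownian motion. Third, if $b_z$ is the Busemann
function of $z\in\Sp^m$, then $b_z(X_t)$ is a linear Brownian motion with drift
$m/2$. The difference $|X_t|-b_z(X_t)$ is non-negative, and by \eqref{eq:cos} it
has an exponential tail, uniformly in $t$.

When $d=2$ or $3$ we take $G=\mathrm{SL}_2(\R)$ or $\mathrm{SL}_2(\mathbf C)$. Then,
\begin{equation}\label{eq:sl2}
\|g\|=\|g^{-1}\|=e^{|go|/2},\qquad
e^{-(X_a|X_b)_{X_t}}=\frac{\|g_{a,b}\|}{\|g_{a,t}\|\,\|g_{t,b}\|}.
\end{equation}

\section{Proof of Theorem \ref{thm:sym}: Transience}\label{sec:trans}

Fix $\eta>0$. For large integers $T$, define the open set of paths,
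\[
O_T:=\Big\{|X_T|<\eta\log T,\quad
\max_{a,b\le T,\ |a-b|\le1}|X_a-X_b|<\eta\log T\Big\}.
\]
By \eqref{eq:mod}, a recurrent slice in $[1,2]$ belongs to infinitely many
$O_T$. Lemma \ref{lem:cap} and scaling show that
\begin{equation}\label{eq:goal}
\sum_T\Cp(O_T)<\infty\quad\Longrightarrow\quad\mathcal R(M)=\varnothing\ \text{ a.s.}
\end{equation}

\subsection{Irreducible Spaces}

\begin{prop}\label{pr:irr}
If $M$ is irreducible, of non-compact type, and different from $\Hy^2$ and
$\Hy^3$, then $\mathcal R(M)=\varnothing$ a.s.
\end{prop}

In this subsection we use the notation and normalization of Appendix
\ref{app:S}. In particular, $G$ acts on $\mathfrak g$, $\log\|g\|\le|go|$, and
$|\rho|\ge1$. We begin by showing that long closed polygons are unlikely.

\begin{lem}\label{lem:poly}
For every $a\in[0,1)$ there exists $c$ such that, for all integers
$0=t_0\le\dots\le t_6=T$,
\[
\E\Big[\exp\Big(a\sum_i|X_{t_i}-X_{t_{i-1}}|\Big);\ |X_T|\le2\log T\Big]\le ce^{-T/c}.
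\]
\end{lem}

\begin{proof}
By \eqref{eq:phi}, the indicator of the event is at most $T^c\varphi(g_T)$. The
increments of $g$ are independent, and their laws are invariant under
conjugation by $K$. The product formula for $\varphi$ therefore bounds the
expectation by
\[
T^c\prod_i\E\big[\varphi(g_{u_i})e^{a|X_{u_i}|}\big],\qquad u_i:=t_i-t_{i-1}.
\]
By \eqref{eq:phi} and \eqref{eq:heat}, the $i$th factor is at most
$c(1+u_i)^c\exp\{(a^2-|\rho|^2)u_i/2\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:irr}]
Take $\eta=1$. For a path $g$, let $\ell(a,b):=\log\|g_{a,b}\|$. Let $\Pi$ be the
maximum of $\sum_i|X_{t_i}-X_{t_{i-1}}|$ over all real $0=t_0\le\dots\le t_6=T$.
We cover $O_T$ by the sets
\[
O_{T,N}:=O_T\cap\Big\{N-1<\max_{a\le b\le T}\ell(a,b)<N+1\Big\},\qquad N=0,1,\dots.
\]
On $O_T$, rounding times to integers changes $\ell$ and $\Pi$ by $O(\log T)$.

Suppose $g\in O_{T,N}$ and $|h|<e^{-N}/T$. Then $(S_hg)_{a,b}=yg_{a,b}$, where $y$
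is joined to $I$ by a path of left-invariant length at most
$\int_a^b\|g_{a,t}\|\,|\dot h_t|\,dt\le1$. So the shift changes each distance
$|X_a-X_b|$ by at most one. In the first two cases below, we combine this
observation with \eqref{eq:tube} and Lemma \ref{lem:poly}.

\emph{Case 1: $N\le c_0T$.} With $a=0$ we obtain
$\Cp(O_{T,N})\le cT^2e^{2N-T/c}$. We fix $c_0$ so small that this is summable over
$T$ and $N\le c_0T$.

\emph{Case 2: $\Pi>2.001N$.} With $a=0.9999$ we find that this part of $O_{T,N}$
has capacity at most $cT^ce^{-T/c}e^{2N-2.001aN}$. This is summable over $T$ and $N$.

\emph{Case 3: $N>c_0T$ and $\Pi<2.002N$.} Call this set $O$, and put
$Q:=e^{N/400}$ and $\e:=e^{-N/10}$. Given $g\in O$, choose integers
$\sigma\le\tau$ with $\ell(\sigma,\tau)\ge N-c\log T$. Because $\ell(0,T)\le\log T$,
\begin{equation}\label{eq:2N}
\ell(0,\sigma)+\ell(\sigma,\tau)+\ell(\tau,T)\ge2N-c\log T.
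\end{equation}
Compare this with the upper bound on $\Pi$, inserting three more vertices in any
one of the three intervals. It follows that $g$ is $Q$-straight on each of these
intervals. Moreover, across each of them the distance traveled exceeds $\ell$ by
at most $\log Q$.

By \eqref{eq:2N}, one of $\ell(0,\sigma)$ and $\ell(\tau,T)$ is at least $N/3$.
The two possibilities are exchanged by time reversal, so we treat the second. Put
\[
A:=g_{\sigma,\tau}^{-1},\qquad A':=g_{\tau,T},\qquad u:=g_{0,T}^{-1}g_{0,\sigma}.
\]
Then $A=A'u$, and the bound on $\Pi$ gives $\|A'\|\,\|u\|\le Q\|A\|$.

The Cartan projection $H$ of $A$ satisfies $|H|\le1.0075\,\theta(H)$. Hence its
component orthogonal to $\theta$ has length at most $\theta(H)/8$. By
\eqref{eq:roots}, all but the first $m_2$ singular values of $A$ are at most
$\|A\|^{2/3}\le\e\|A\|$. The same holds for $A'$. Let $V(A)\in K\mathfrak g_\theta$
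be the span of the first $m_2$ left singular vectors. A unit vector of $V(A)$ has
the form $A'uw/\|A\|$ with $|w|=1$, so it lies within $Q\e$ of $V(A')$.

Now apply a shift with $|h|<\e$. By Lemma \ref{lem:straight} and
\eqref{eq:inv}, $A$ and $A'$ change by a relative amount of at most $Q^2\e$. For
the shifted path, $V(A)$ and $V(A')$ are therefore still well defined, and lie
within $Q^3\e$ of one another.

For the Brownian path and fixed $(\sigma,\tau)$, the matrices $A$ and $A'$ are
independent. When $V(A')$ is defined, it is uniformly distributed on
$K\mathfrak g_\theta$, a compact manifold of dimension at least three. Hence
$\P\{\Delta_O<\e\}\le cT^2(Q^3\e)^3$. By \eqref{eq:tube},
$\Cp(O)\le cT^2Q^9\e\le cT^2e^{-N/20}$. This is summable over $T$ and $N>c_0T$,
and \eqref{eq:goal} completes the proof.
\end{proof}

\subsection{Products}
For the remaining spaces we need an estimate that loses only a small power of $T$.

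\begin{prop}\label{pr:tube}
Let $M=\Hy^2$ or $\Hy^3$, $0<\eta<1/100$, and $0<c_1\le1/20$. Then for all large
$T$ and all $\e\in[e^{-2c_1T},e^{-c_1T}]$,
\[
\P\{\Delta_{O_T}\le\e\}\le T^{6\eta}\e^m.
\]
\end{prop}

\begin{proof}
On the event in question, $g':=S_hg\in O_T$ for some $|h|\le2\e$. Apply Lemma
\ref{lem:straight} to $g'$ on unit intervals to see that $\|g_{a,b}\|\le2T^\eta$
whenever $b-a\le1$. We may assume that
\begin{equation}\label{eq:far}
\|g_{0,T}\|>2T^\eta\ge2\|g'_{0,T}\|.
\end{equation}
Indeed, $\E\|g_{0,T}\|^{-m}\le\E e^{-mb_z(X_T)/2}=e^{-m^2T/8}$, so the contrary
event has probability at most $\e^m$.

\emph{Step 1: There is a single turning point.} Call an integer $\tau$
\emph{good} if \eqref{eq:straight} holds with $Q=T^{10}$ for all integer triples
in $[0,\tau]$, and for all those in $[\tau,T]$. This event is in $\mathscr G_\tau$.
By \eqref{eq:angle} and \eqref{eq:sl2}, it fails with probability at most
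$cT^{3-10m}$.

According to \eqref{eq:far} and Lemma \ref{lem:straight}, $g$ is not
$(\e T)^{-1}$-straight on $[0,T]$. So there are integers $a\le\tau\le b$ with
$\|g_{a,b}\|\le\e T^2\|g_{a,\tau}\|\,\|g_{\tau,b}\|$. By \eqref{eq:angle}, the
probability that this happens for a $\tau$ that is not good is at most
$cT^3(\e T^2)^mT^{3-10m}\le\e^m$. Thus we may assume that some $\tau$ is good.

\emph{Step 2: The angle at the turning point.} The path $g$ is $T^{11}$-straight
on either side of $\tau$. On each side, Lemma \ref{lem:straight} shows that $g'$
is $5T^{11}$-straight, and that the norms of the increments of $g$ and $g'$ agree
within a factor of two. Put $r_t:=|X_t|$, $r'_t:=|X_t-X_T|$, and
\[
F:=\|g_{0,\tau}\|\,\|g_{\tau,T}\|,\qquad
Y^2:=\int_0^\tau e^{2(r_t-r_\tau)}dt,\qquad
Z^2:=\int_\tau^Te^{2(r'_t-r'_\tau)}dt.
\]
Straightness gives $Y,Z\le T^{23}$. Since $\|g'_{0,T}\|\le T^\eta$, the ratio of
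$\|g'_{0,t}\|$ to $\|g'_{t,T}\|$ always lies in $[T^{-\eta},T^\eta]$. Therefore,
\begin{equation}\label{eq:bal}
|r_\tau-r'_\tau|\le\log T.
\end{equation}
For the same reason, $\|g'_{0,t}\|\,\|g'_{t,T}\|$ is at most
$cT^{2\eta}e^{r_t-r_\tau}F$ when $t\le\tau$, and at most
$cT^{2\eta}e^{r'_t-r'_\tau}F$ when $t\ge\tau$.

Expand $g_{0,T}=(S_{-h}g')_{0,T}$ by \eqref{eq:dyson}. The term $k=0$ is absorbed
thanks to \eqref{eq:far}. By the Cauchy--Schwarz inequality, the term $k=1$ is at
most $c\e T^{2\eta}(Y+Z)F$. In each remaining term, split the factor that
straddles $\tau$ and use straightness. Together those terms contribute at most
$c\e^2T^{23}F\le\e F$. Thus,
\[
\|g_{0,T}\|\le c\e T^{2\eta}(1+Y+Z)F.
\]
The variables $Y$, $Z$, $r_\tau$, and $r'_\tau$ are $\mathscr G_\tau$-measurable.
By \eqref{eq:angle}, the remaining probability is at most
\begin{equation}\label{eq:sum}
c\e^mT^{4\eta}\sum_{\tau=0}^T
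\E\left[1+(Y\wedge T^{23})^m+(Z\wedge T^{23})^m;\ |r_\tau-r'_\tau|\le\log T\right].
\end{equation}

\emph{Step 3: The sum.} By \eqref{eq:rad}, $Y^2$ and $Z^2$ are stochastically
smaller than $\int_0^\infty e^{2\beta_u-mu}du$. This integral is distributed as
the reciprocal of twice a $\mathrm{Gamma}(m/2)$ variable \cite{Duf}. So
$\P\{Y>y\}\le cy^{-m}$ and $\E(Y\wedge T^{23})^m\le c\log T$, and likewise for $Z$.

The pairs $(Y,r_\tau)$ and $(Z,r'_\tau)$ are independent. Compare $r_\tau$ and
$r'_\tau$ with Busemann functions, which are Gaussian. We find that the terms with
$|\tau-T/2|>T^{1/2+\eta}$ are smaller than any power of $1/T$. For the other
terms, each of $r_\tau$ and $r'_\tau$ falls in a given interval of length $2\log T$
with probability at most $cT^{-1/2}\log T$. So the sum in \eqref{eq:sum} is at
most $cT^\eta(\log T)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym} (Transience)]
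The factors of $M$ are driven by independent sheets. A slice that is recurrent in
$M$ is recurrent in every factor. By Proposition \ref{pr:irr} and \eqref{eq:FK},
we need only consider $M=(\Hy^2)^i\times(\Hy^3)^j\times\R^k$, where $n:=i+2j$
satisfies either $n\ge3$, or $n=2$ and $k\ge1$.

Let $\e_1:=e^{-c_1T}$ and $\Delta:=\Delta_{O_T}$. If $\Delta\le\e\le\e_1$, then the
corresponding bound holds in each factor, and the Euclidean part of $X_T$ has
length at most $\log T$. By Proposition \ref{pr:tube},
\[
\P\{\Delta\le\e\}\le T^{7n\eta-k/2}\e^n\qquad(\e_1^2\le\e\le\e_1).
\]
Use the test function $f:=\min\{1,(c_1T)^{-1}\log^+(\e_1/\Delta)\}$, and divide
$[\e_1^2,\e_1]$ into $O(T)$ dyadic ranges. This yields
\[
\Cp(O_T)\le cT^{-1-k/2+7n\eta}\,\e_1^{n-2}.
\]
In both of our cases this is summable when $\eta$ is small.
\end{proof}

\section{Proof of Theorem \ref{thm:sym}: Recurrence}\label{sec:rec}

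Every space in \eqref{eq:list} is a factor of $\Hy^3$, $\Hy^2\times\Hy^2$, or
$\Hy^2\times\R^4$. For each of these three we will find a constant $R$ such that,
for all $n$,
\begin{equation}\label{eq:dense}
\mathcal S(A_n)\text{ is a.s.\ dense, where }A_n:=\{|X_t|<R\text{ for some }t>n\}.
\end{equation}
The sets $\mathcal S(A_n)$ are open, so Baire's theorem then finishes the proof.

\subsection{Steering}
Our basic tool is the logarithmic size of a planar condenser.

\begin{lem}\label{lem:plane}
Let $\Omega\subset\R^2$ be a disc or a square of diameter $a\le3$, and let $u\ge1$.
Suppose $\phi\in H^1(\Omega)$ vanishes on a disc of radius $e^{-u}$ that lies in
$\Omega$ and is centered in its middle half. Then
$\int_\Omega\phi^2\le ca^2u\int_\Omega|\nabla\phi|^2$.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, the means of $\phi$ over concentric circles of
radii $r<r'$ differ by at most $(\log(r'/r))^{1/2}\|\nabla\phi\|_2$. So the mean of
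$\phi$ over some disc of radius $a/10$ is at most $cu^{1/2}\|\nabla\phi\|_2$ in
absolute value. Now apply Poincar\'e's inequality.
\end{proof}

We work in $\Hy^d$. Let $\kappa\in(0,1)$ be a small constant, and write
$\tau^+:=\tau+\kappa$. Choose a \emph{pole} $p\in\Sp^m$, which may depend on the
increments of $W$ outside $[\tau,\tau^+]$. Let $\zeta_\tau$ be the projection of
$W(\tau^+)-W(\tau)$ onto $p^\perp\cong\R^m$.

To \emph{freeze} is to condition on everything except $\zeta_\tau$: the
increments outside $[\tau,\tau^+]$, the bridge inside, and the component along
$p$. After freezing, $\zeta_\tau$ is normal with covariance $\kappa I$. Replacing
$\zeta_\tau$ by $z$ is a shift, so the path becomes a smooth function of $z$. Let
$\gamma(z)$ be the resulting value of $g_{\tau,\tau^+}$. Every $\phi\in\D$
becomes, almost surely, an $H^1_{\rm loc}$ function of $z$, and
\[
|\nabla_z\phi|^2\le c\,\mathcal D_\tau(\phi),\qquad\text{where }
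\mathcal D_\tau(\phi):=\int_\tau^{\tau+1}|D_t\phi|^2dt.
\]

\begin{lem}\label{lem:steer}
There exist $\kappa,r,c>0$ with the following property. Given the increments
outside $[\tau,\tau^+]$, with probability at least $1/2$:
\begin{enumerate}
\item $\gamma(z)$, its derivative, and the resulting path
$\{g_{\tau,t}\}_{\tau\le t\le\tau^+}$ are bounded by $c$ for $|z|\le1$.
\item For all $v,w\in\Sp^m$ within $r$ of $p$, there exists $|z|\le1/2$ with
$\gamma(z)v=w$.
\end{enumerate}
\end{lem}

\begin{proof}
By the definition of $S_h$, the path $u\mapsto g_{\tau,\tau+\kappa u}$ converges
in probability to $u\mapsto\exp(uz\cdot E)$ as $\kappa\downarrow0$. The convergence
is uniform in $u\le1$ and $|z|\le1$, and holds for the $z$-derivatives too. The
map $z\mapsto\exp(z\cdot E)p$ is a local diffeomorphism that sends $0$ to $p$.
Part (2) follows from the inverse function theorem.
\end{proof}

On this event, which depends only on the frozen data, we call $\tau$
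\emph{steerable}. The \emph{direction of $x$ seen from time $t$} is the endpoint
of the ray from $o$ through $g_t^{-1}x$.

Suppose $\tau$ is steerable and $T>\tau^+$. Let $w$ be the direction of a point
$x$ seen from $\tau$, and $v$ the direction of $X_T$ seen from $\tau^+$. Put
$b:=|X_{\tau^+}-X_T|$. The point $g_\tau^{-1}X_T$ lies at distance $b$ along the
ray from $\gamma(z)o$ to $\gamma(z)v$. It is therefore within $c$ of the
corresponding point on the ray from $o$ to $\gamma(z)v$. So if $v$ and $w$ are
within $r$ of $p$, then for some $|z|\le1/2$,
\begin{equation}\label{eq:align}
|x-X_T|\le\big|\,|x-X_\tau|-b\,\big|+c.
\end{equation}
With a larger constant, this persists when $z$ is moved by at most $e^{-b}/2$.

\subsection{The Space $\Hy^3$}
Suppose $\phi\in\D$ vanishes on $\{g\in A_n\}$. For an integer $\tau>n$, take the
pole to be the direction of $o$ seen from $\tau$. Let $T$ be the first time after
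$\tau^+$ at which $|X_{\tau^+}-X_T|=|X_\tau|$. Let $\mathbf A_\tau$ be the event
that $|X_\tau|\le2\tau$, that $\tau$ is steerable, that the direction of $X_T$
seen from $\tau^+$ is within $r$ of the pole, and that $|\zeta_\tau|\le1$.

That direction is uniformly distributed, and $|X_\tau|/\tau\to1$. So for every
fixed $t$ we have $\liminf_\tau\P(\mathbf A_\tau\,|\,\mathscr F_t)\ge c$.
Approximate $\phi^2$ in $L^1$ by $\mathscr F_t$-measurable variables to find that
\begin{equation}\label{eq:mix}
\liminf_{\tau\to\infty}\E[\phi^2;\mathbf A_\tau]\ge c\,\E\phi^2.
\end{equation}

Now freeze, and take $R$ larger than the constant in \eqref{eq:align}. On
$\mathbf A_\tau$, the function $z\mapsto\phi$ vanishes on a planar disc of radius
$e^{-3\tau}$. The density of $\zeta_\tau$ is comparable to a constant on the unit
disc, so Lemma \ref{lem:plane} gives
$\E[\phi^2;\mathbf A_\tau]\le c\tau\,\E\mathcal D_\tau(\phi)$. Consequently,
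\[
\sum_{\tau>n}\frac1\tau\,\E[\phi^2;\mathbf A_\tau]\le c\,\E|D\phi|^2<\infty.
\]
This and \eqref{eq:mix} force $\phi=0$. Lemma \ref{lem:cap}(3) yields
\eqref{eq:dense}. \qed

\subsection{The Space $\Hy^2\times\Hy^2$}
Each factor supplies one coordinate of the plane, and the two return times have
to be matched. Let $L$ be a large constant. We say that a function $f$ on $[a,b]$
\emph{climbs} if
\[
f(t)\le f(b)+L-\tfrac14(b-t)\qquad\text{for all }t\in[a,b].
\]
By \eqref{eq:rad}, a radial process climbs with probability at least $1-e^{-L/2}$.

First consider one factor. For integers $\tau$ and $T$ with
$|\tau-T/2|\le\sqrt T$, let $\mathbf B_{\tau,T}$ be the event that:
\begin{enumerate}
\item[(a)] $|X_\tau|\le T$ and $\big|\,|X_\tau|-|X_{\tau^+}-X_T|\,\big|\le1$;
\item[(b)] $|X_t|$ climbs on $[0,\tau]$, and $|X_{T-t}-X_T|$ climbs on $[0,T-\tau^+]$;
\item[(c)] with the pole chosen as before, $\tau$ is steerable, the direction of
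$X_T$ seen from $\tau^+$ is within $r$ of the pole, and $|\zeta_\tau|\le1$.
\end{enumerate}
We claim that for every fixed $t_0$, almost surely, for all large $T$,
\begin{equation}\label{eq:local}
\P(\mathbf B_{\tau,T}\mid\mathscr F_{t_0})\ge cT^{-1/2},
\end{equation}
where $c$ does not depend on $t_0$. Indeed, the two radial processes in (b) are
independent. With probability bounded below, both stay under $t/2+T/100$ until
time $T/4$, and are within $\sqrt T$ of $T/8$ at that time. From then on they are
Brownian motions with drift $1/2$, up to an error $o(1)$, outside an event of
exponentially small probability. With probability at least $cT^{-1/2}$, the
endpoints of these Brownian motions are within $1/2$ of each other and within
$\sqrt T$ of $T/4$. Given such endpoints, the two bridges satisfy (b) with
probability at least $1/2$, provided $L$ is large. Given (a) and (b), property (c)
has probability bounded below by rotation invariance.

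Next we bound the overlaps of these events. Suppose $\mathbf B_{\tau,T}$ and
$\mathbf B_{\tau',T}$ both occur, where $\tau<\tau'$. Then (a) and (b) give
$(\tau'-\tau)/4\le2L+2$. So each $T$ is matched with boundedly many $\tau$.

Conversely, let $M_\tau$ be the number of integers $T>\tau$ that satisfy the
second inequality in (a). It does not depend on $\zeta_\tau$, and
$\E[M_\tau^2\,|\,\mathscr F_\tau]\le c$ by \eqref{eq:rad}. Define
$\mathbf B'_{\tau,T}:=\mathbf B_{\tau,T}\cap\{M_\tau\le L'\}$ and
$N_T:=\sum_\tau\mathbf 1_{\mathbf B'_{\tau,T}}$. The truncation lowers
$\sum_{j\le T\le2j}\E[N_T\,|\,\mathscr F_{t_0}]$ by at most $cj/L'$. We fix $L'$
large. By \eqref{eq:local}, for all large $j$ we then have
$\E[N_T\,|\,\mathscr F_{t_0}]\ge c$ for three quarters of the integers $T\in[j,2j]$.

Now mark the two factors by superscripts, and put
$Y_j:=j^{-1}\sum_{T=j}^{2j}N^1_TN^2_T$. These variables are bounded, and
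independence gives $\liminf_j\E[Y_j\,|\,\mathscr F_{t_0}]\ge c$. As in
\eqref{eq:mix}, it follows that $\liminf_j\E[\phi^2Y_j]\ge c\,\E\phi^2$ for all
$\phi\in\D$.

Suppose $\phi$ vanishes on $\{g\in A_n\}$ and $T>n$. Freeze everything except
$(\zeta^1_\tau,\zeta^2_{\tau'})$. On
$\mathbf B:=\mathbf B'^{\,1}_{\tau,T}\cap\mathbf B'^{\,2}_{\tau',T}$,
\eqref{eq:align} shows that $\phi$ vanishes on a disc of radius $e^{-2T}$, if $R$
is a large enough constant. By Lemma \ref{lem:plane},
\[
\E[\phi^2;\mathbf B]\le cT\,
\E\big[\mathcal D^1_\tau(\phi)+\mathcal D^2_{\tau'}(\phi);\mathbf B\big].
\]
Sum over $T\in[j,2j]$, $\tau$, and $\tau'$. At each sample point, every $\tau$ and
every $\tau'$ is counted boundedly often. Therefore,
\[
\E[\phi^2Y_j]\le c\,\E\int_{j/3}^\infty|D_t\phi|^2dt\longrightarrow0.
\]
Hence $\phi=0$, and \eqref{eq:dense} follows. \qed

\subsection{The Space $\Hy^2\times\R^4$}
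A Euclidean return at time $T$ lasts for an $s$-interval of length about $1/T$. We
show that an interval this short already contains a hyperbolic return at time $T$.

\begin{prop}\label{pr:fast}
Let $M=\Hy^2$. There exist $R,c>0$ such that $\Cp_T\{|x-X_T|<R\}\ge c$ for all
large $T$. The threshold for $T$ is uniform for $x$ in compact sets.
\end{prop}

\begin{proof}
We steer twice. The first turn adjusts the length of the outward trip, and the
second one brings the path back.

\emph{Step 1: A good event.} Let $\ell:=\log(T/a)$, where $a$ is a small constant.
For integers $\sigma\in[0.1T,0.2T]$ and $\tau\in[0.52T,0.58T]$, consider the
following conditions:
\begin{enumerate}
\item[(i)] $|x-X_\sigma|$, $|X_{\sigma^+}-X_\tau|$, and $|X_{\tau^+}-X_T|$ are within
$T/1000$ of $\sigma/2$, $(\tau-\sigma)/2$, and $(T-\tau)/2$, respectively.
\item[(ii)] On $[0,\sigma]$, $|x-X_t|$ climbs, and never falls as much as
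$\ell-2L$ below its running maximum.
\item[(iii)] $|X_{\tau-t}-X_\tau|$ climbs on $[0,\tau-\sigma^+]$. Also, the first
$u>\sigma^+$ with $|X_u-X_{\sigma^+}|=\ell$ satisfies $u<\tau$ and
$|X_u-X_\tau|\le|X_{\sigma^+}-X_\tau|-\ell+L$.
\item[(iv)] The time reversals of (ii) and (iii) hold, with
$(X_T,\tau^+,\tau,\sigma^+)$ in the roles of $(x,\sigma,\sigma^+,\tau)$.
\end{enumerate}
By \eqref{eq:rad}, the fall in (ii) has probability at most
$cTe^{2L-\ell}=cae^{2L}$. By \eqref{eq:angle}, the second part of (iii) fails with
probability at most $ce^{-L/2}+o(1)$. We choose $L$ large and then $a$ small, so
that (i)--(iv) hold with probability at least $1/2$.

At $\sigma$, take the pole to be the direction of $x$ seen from $\sigma$. At $\tau$,
take it to be the direction of $X_T$ seen from $\tau^+$. We require in addition
that both times be steerable. We also require that the direction of $X_\tau$ seen
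from $\sigma^+$, and that of $X_{\sigma^+}$ seen from $\tau$, be within $r/2$ of the
respective poles. Call the resulting event $\mathbf G_{\sigma,\tau}$. It does not
involve $\zeta:=(\zeta_\sigma,\zeta_\tau)$. Rotating the noise on $[\sigma^+,\tau]$
and on $[\tau^+,T]$ preserves (i)--(iv), and so $\P(\mathbf G_{\sigma,\tau})\ge c$.

\emph{Step 2: A return.} Freeze everything except $\zeta$, and work on
$\mathbf G_{\sigma,\tau}$. By \eqref{eq:align}, one value of $\zeta_\sigma$ in
$[-\frac12,\frac12]$ makes $|x-X_\tau|<0.2T$. By Lemma \ref{lem:steer}(2) and
\eqref{eq:cos}, another makes $|x-X_\tau|>0.25T$. So for some intermediate value,
\[
|x-X_\tau|=|X_{\tau^+}-X_T|.
\]
For this value, (i) gives $(x|X_\tau)_{X_{\sigma^+}}\ge T/200$ and
$(x|X_{\sigma^+})_{X_\tau}\ge T/8$. By \eqref{eq:cos}, the direction of $x$ seen from
$\tau$ is then within $r$ of the pole. Apply \eqref{eq:align} at $\tau$. We obtain a
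point $z^*\in[-\frac12,\frac12]^2$, chosen measurably, at which $|x-X_T|\le c$. At this
point we also have $(X_T|X_{\sigma^+})_{X_\tau}\ge T/10$.

The matrices $\gamma(z)$ are Lipschitz in $z$. By \eqref{eq:sl2}, there are thus
constants $R$ and $c_2$ such that $|x-X_T|<R$ when $|\zeta-z^*|\le e^{-T}$, and
\begin{equation}\label{eq:tight}
(x|X_\tau)_{X_{\sigma^+}}\ge\ell\quad\text{and}\quad(X_T|X_{\sigma^+})_{X_\tau}\ge\ell
\qquad\text{when }|\zeta-z^*|\le c_2/T.
\end{equation}
Define $\mathbf C_{\sigma,\tau}:=\mathbf G_{\sigma,\tau}\cap\{|\zeta-z^*|\le c_2/T\}$.
This event has probability at least $cT^{-2}$.

\emph{Step 3: Bounded overlap.} We show that on $\mathbf C_{\sigma,\tau}$ the path
determines $\sigma$ and $\tau$ up to a bounded error. Let $t\in[\sigma^+,u]$. Then
$(X_t|X_\tau)_{X_{\sigma^+}}\le\ell$. By \eqref{eq:tight} and Gromov's four-point
inequality, $(x|X_t)_{X_{\sigma^+}}\ge(X_t|X_\tau)_{X_{\sigma^+}}-c$. Equivalently,
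\[
|x-X_t|-|x-X_{\sigma^+}|\le|X_t-X_\tau|-|X_{\sigma^+}-X_\tau|+2c,
\]
where $c$ is absolute. Combine this with (ii) and (iii) to find that
\[
|x-X_t|\le|x-X_\sigma|+L+c-\tfrac14|t-\sigma|\qquad(0\le t\le u).
\]
It follows also that the first time $t^*$ at which $|x-X_t|$ falls $\ell-2L$ below
its running maximum lies in $(\sigma,u]$. So $\sigma$ is within a bounded distance
of any maximizer of $|x-X_t|$ on $[0,t^*]$. The same argument in reversed time
locates $\tau$.

\emph{Step 4: The capacity.} Let $\mathbf C$ be the union of the events
$\mathbf C_{\sigma,\tau}$. There are at least $cT^2$ of them, so Step 3 gives
$\P(\mathbf C)\ge c$. Suppose $f\ge1$ on $\{|x-X_T|<R\}$, and put $\phi:=(1-f)^+$.
Lemma \ref{lem:plane}, applied on the disc of radius $c_2/T$, yields
\[
\E[\phi^2;\mathbf C_{\sigma,\tau}]\le cT^{-1}\,\E\big[|Df|^2;\mathbf C_{\sigma,\tau}\big].
\]
Sum this, using Step 3 and the inequality $1\le2f^2+2\phi^2$. We obtain
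$\P(\mathbf C)\le2\E f^2+cT^{-1}\E|Df|^2$, which proves the proposition.
\end{proof}

\begin{lem}\label{lem:R4}
Let $\{V^s\}$ be the normalized slices of a Brownian sheet in $\R^4$, and let
$I\subseteq[1,2]$ be a closed interval of positive length. Almost surely, for
infinitely many integers $T$, there is an interval $J_T=[s_T,s_T(1+1/T)]\subset I$
on which $|V^s(T)|\le3$.
\end{lem}

\begin{proof}
Let $s_0<s_1<\max I$ be points of $I$. By the result of \cite{DK} quoted in the
Introduction, $\min_{s\in[s_0,s_1]}|V^s(t)|\le1$ for arbitrarily large $t$. After
each such time, the sheet has a fixed positive chance of moving by less than one
before the next integer time. So $\min_{s\in[s_0,s_1]}|V^s(T)|\le2$ for infinitely
many integers $T$, almost surely.

Condition on the slices with $s\le s_0$, and fix a large $n$. If $n'$ is large,
then with probability at least $1/2$ there is a first $s\in[s_0,s_1]$ at which
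$|V^s(T)|\le2$ for some integer $T\in[n,n']$. By the strong Markov property in $s$,
it begins an interval $J_T$ with probability at least $c$. Letting $n\to\infty$, we
see that the event of the lemma has conditional probability at least $c/2$. Now
let $s_0\uparrow\max I$, and apply L\'evy's zero-one law.
\end{proof}

\begin{proof}[Proof of \eqref{eq:dense} for $\Hy^2\times\R^4$]
By scaling, it suffices to consider intervals $I$ as in Lemma \ref{lem:R4}.
Condition on the Euclidean sheet, and thereby on the intervals $J_T$. Condition
also on the hyperbolic factor up to time $t_0$, for all $s$. In that factor,
\[
|X(s,T)|=|x(s)-g^s_{t_0,T}\,o|,\qquad\text{where }x(s):=(g^s_{t_0})^{-1}o.
\]
When $T$ is large, $x(s)$ varies by less than one on $J_T$. By Proposition
\ref{pr:fast} and Lemma \ref{lem:cap}(2), the conditional probability that
$|X(s,T)|<R+1$ for some $s\in J_T$ is then at least $c$. So this happens for
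infinitely many $T$ with conditional probability at least $c$. Since $c$ does not
depend on $t_0$, L\'evy's zero-one law shows that it does so almost surely. This
proves \eqref{eq:dense}, with $R+4$ in place of $R$, and completes the proof of
Theorem \ref{thm:sym}.
\end{proof}

\section{Proof of Theorem \ref{thm:hyp}}\label{sec:hyp}

The slices in $M$ are the projections of the slices in $\Hy^d$. So Theorem
\ref{thm:sym} settles the case $d\le3$. From now on $m=d-1\ge3$, and $X$ takes its
values in $\Hy^d$. By Theorem \ref{thm:sym}, every slice is transient in $\Hy^d$.
A slice is therefore recurrent in $M$ if and only if, for some $R$, it comes
within $R$ of infinitely many points of $\Gamma o$.

For a function $u$ on $\Sp^m$, let $Pu(go):=\int u(gv)\,dv$ be its harmonic
extension, where $dv$ is the uniform distribution.

\begin{lem}\label{lem:max}
If $m\ge3$, then for all $u\in H^1(\Sp^m)$,
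\[
\P\Big\{\sup_{1\le s\le2}\ \sup_{t\ge0}Pu(X(s,t))>1\Big\}\le c\|u\|_{H^1}^2.
\]
\end{lem}

\begin{proof}
We may suppose that $u$ is smooth. Let $f:=Pu(X_T)$. By \eqref{eq:dyson},
$D^i_tg_T=g_tE_ig_{t,T}$. The vector field that $E_i$ induces on $\Sp^m$ is the
tangential part of the $i$th coordinate vector. Hence,
\[
|D_tf|^2\le\int|\nabla u(g_tz)|^2\,|g_t'(z)|^2\,dv,\qquad z:=g_{t,T}v,
\]
where $|g'(z)|=\exp\{-b_z(g^{-1}o)\}$ is the conformal derivative.

Under $d\P\,dv$, the point $z$ is uniform and independent of $g_t$. Replacing
$(g_t,z)$ by $(kg_tk^{-1},kz)$ shows that $g_tz$ is uniform and independent of
$|g_t'(z)|$. Moreover, $\E|g_t'(z)|^2=\E e^{-2\beta_t-mt}=e^{-(m-2)t}$. Integrate over
$t$ to find that $\|f\|_\D\le\|u\|_{H^1}$, for every $T$.

We finish with an argument that is familiar from quasi-sure martingale theory.
Write $f=(1+\mathcal N)^{-1/2}\psi$, so that $\|\psi\|_2=\|f\|_\D$. The operator
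$(1+\mathcal N)^{-1/2}$ preserves positivity, and commutes with conditioning on
$\mathscr F_t$. So for all $t\le T$,
\[
Pu(X_t)=\E[f\,|\,\mathscr F_t]\le
(1+\mathcal N)^{-1/2}\sup_{t'}\big|\E[\psi\,|\,\mathscr F_{t'}]\big|.
\]
By Doob's inequality, the right-hand side has $\D$-norm at most $2\|f\|_\D$. Apply
Lemma \ref{lem:cap}(1), and let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp} (Transience)]
Suppose $\delta(M)\le m-2$, and fix $R$. If $\Gamma$ is non-elementary, let $\mu$
and the caps $S_y$ be as in \eqref{eq:shadow}. Otherwise, let $\mu$ be the counting
measure on the finite limit set, and take $c_3=1$ in the definition of $S_y$. Define
\[
U(\xi):=\int|\xi-v|^{2-m}\mu(dv).
\]
The kernel is a multiple of the Green function of the conformal Laplacian on
$\Sp^m$. So the usual energy bound for truncated potentials gives
$\|U\wedge n\|_{H^1}^2\le cn$.

Fix $n$, and call $y\in\Gamma o$ \emph{heavy} if $U\ge n$ on $S_y$, and
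\emph{light} otherwise. We claim that
\begin{equation}\label{eq:light}
\sum_{y\text{ light}}e^{-(m-2)|y|}<\infty.
\end{equation}
In the elementary case there are only finitely many light points. In the other
case, suppose that some point of $\Sp^m$ lies in the caps of $k$ light points.
Choose $\xi$ in the smallest of these caps such that $U(\xi)<n$. Each of the caps
$S_y$ lies in the ball $\mathcal B(\xi;4c_3e^{-|y|})$. Since $\Gamma$ is discrete,
only boundedly many of the $k$ points have $|y|$ in a given unit interval. By
\eqref{eq:shadow},
\[
n>U(\xi)\ge c\sum_{j\ge0}e^{(m-2)j}\mu\big(\mathcal B(\xi;4c_3e^{-j})\big)\ge ck.
\]
So the light caps have bounded overlap, and the sum of their $\mu$-measures is
finite. A second use of \eqref{eq:shadow} proves \eqref{eq:light}.

Seen from any point within $R$ of $y$, the cap $S_y$ has harmonic measure at least
$c$. Apply Lemma \ref{lem:max} to a multiple of $(U\wedge n)/n$. It shows that the
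probability that some slice in $[1,2]$ comes within $R$ of some heavy point is at
most $c/n$. Next apply the lemma to a bump function on $S_y$. It shows that the
probability that some such slice comes within $R$ of a given $y$ is at most
$ce^{-(m-2)|y|}$. By \eqref{eq:light}, this happens for only finitely many light
points, almost surely. Let $n\to\infty$ and then $R\to\infty$, and use scaling.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp} (Recurrence)]
Suppose $\delta(M)>m-2$. By \eqref{eq:BJ}, we can choose $R$ and
$p\in\Lambda_R$ such that every neighborhood of $p$ meets $\Lambda_R$ in a set of
dimension greater than $m-2$. We steer at time $0$, with pole $p$.

The path $t\mapsto g_{\kappa,t}o$ converges to a uniformly distributed point
$v\in\Sp^m$. By \eqref{eq:angle}, its distance at time $t$ from the ray $[o,v)$ is
tight in $t$. So there exist a constant $R'$ and non-random times
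$T_j\uparrow\infty$ such that, with positive probability, the path comes within $R'$
of that ray during every interval $[T_j,T_{j+1}]$. This event is rotation
invariant, and hence independent of $v$. Let $\mathbf G$ be the event that it
occurs, that $v$ is within $r$ of $p$, and that $0$ is steerable. Then
$\P(\mathbf G)>0$.

Freeze. On $\mathbf G$, the compact set
$Z:=\{|z|\le\frac12:\ \gamma(z)v\in\Lambda_R\}$ has a Lipschitz image that contains
all points of $\Lambda_R$ within $r$ of $p$. Hence $\dimh Z>m-2$, and $Z$ has
positive Newtonian capacity in $\R^m$.

Let $C_n$ be the closed set of paths that come within $R''$ of $\Gamma o$ during
$[T_j,T_{j+1}]$ for every $j\le n$. If $R''$ is a large enough constant, then on
$\mathbf G$ the path lies in $C_n$ for all $z$ in a neighborhood of $Z$.

Suppose that $\Cp(C_n)\to0$. Then we could find test functions $f_n$ such that,
along a subsequence, almost surely, $z\mapsto f_n$ tends to zero in $H^1$ of the
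unit ball. On $\mathbf G$, each $f_n$ is at least one in a neighborhood of $Z$. This
contradicts the positivity of the capacity of $Z$.

By Lemma \ref{lem:cap}(2), the decreasing compact sets $\mathcal S(C_n)\cap[1,2]$
are therefore all non-empty with positive probability. Their intersection lies in
$\mathcal R(M)$. Finally, the Ornstein--Uhlenbeck process is ergodic, so
$\mathcal R(M)\ne\varnothing$ almost surely.
\end{proof}

\section{Open Problems}\label{sec:open}

\subsection{Variable Curvature}
Every space of dimension at most three that is treated here has recurrent slices.
Our steering argument relies on symmetry, since it needs the shape of the future
path to be independent of its initial frame.

\begin{pbm}
Does every manifold of bounded geometry and dimension at most three have recurrent
slices?
\end{pbm}

\subsection{The Size of $\mathcal R(M)$}
Section \ref{sec:hyp} suggests that the exit point of the slice along $s$ behaves,
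as a function of $s$, like a Brownian motion on $\Sp^m$.

\begin{pbm}
Let $M$ be a hyperbolic manifold with $d\ge4$. Is
$\dimh\mathcal R(M)=\frac12(\delta(M)+3-d)^+$? Which compact sets are polar for
$\mathcal R(M)$?
\end{pbm}

\subsection{Higher Rank}
\begin{pbm}
What is the analogue of Theorem \ref{thm:hyp} for locally symmetric spaces of higher
rank?
\end{pbm}

\appendix
\section{Symmetric Spaces}\label{app:S}

The structure theory below can be found in Helgason \cite{H1,H2}. Let $M=G/K$ be
irreducible and of non-compact type. We let $G$ act on $\mathfrak g$ by the adjoint
representation, and use the inner product defined by the Cartan involution
$\Theta$. Then $K$ and $\Theta$ act orthogonally, and
\begin{equation}\label{eq:inv}
g^{-1}=\Theta g^{\top}\Theta.
\end{equation}

Let $\theta$ be the highest restricted root, and scale the metric so that
$|\theta|=1$. Every $g$ can be written as $ke^Hk'$, where the \emph{Cartan
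projection} $H$ lies in the closed Weyl chamber. We have $|H|=|go|$. The singular
values of $g$ are the numbers $e^{\alpha(H)}$, where $\alpha$ is a root or zero. In
particular, $\|g\|=e^{\theta(H)}$. Every positive root $\alpha\ne\theta$ satisfies
\begin{equation}\label{eq:roots}
|\alpha|\le1,\qquad\langle\alpha,\theta\rangle\in\{0,\tfrac12\}.
\end{equation}

Let $m_2$ be the dimension of the root space $\mathfrak g_\theta$, and $m_1$ the
total multiplicity of the roots with $\langle\alpha,\theta\rangle=\frac12$. The
orbit $K\mathfrak g_\theta$ in the Grassmannian is a flag manifold of dimension
$m_1+m_2$. The half-sum $\rho$ of the positive roots satisfies
$|\rho|\ge\langle\rho,\theta\rangle=m_1/4+m_2/2$.

If $m_1=0$, then $M=\Hy^{m_2+1}$. Otherwise $m_1\ge2$, because
$\alpha\mapsto\theta-\alpha$ pairs the roots in question, and $\theta/2$ has even
multiplicity. Thus, unless $M$ is $\Hy^2$ or $\Hy^3$, we have both $|\rho|\ge1$ and
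$\dim K\mathfrak g_\theta\ge3$.

The ground spherical function $\varphi$ is $K$-bi-invariant, and satisfies
\begin{equation}\label{eq:phi}
\int_K\varphi(gkg')\,dk=\varphi(g)\varphi(g'),\qquad
1\le e^{\rho(H)}\varphi(e^H)\le c(1+|H|)^c.
\end{equation}
The volume element in polar coordinates is at most $ce^{2\rho(H)}dH$. Together with
the heat-kernel estimate of Anker and Ostellari \cite{AO}, this shows that for
$t\ge1$ the Cartan projection of $g_t$ has a density that is at most
\begin{equation}\label{eq:heat}
c(1+t+|H|)^c\exp\Big\{\rho(H)-\frac{|\rho|^2t}2-\frac{|H|^2}{2t}\Big\}.
\end{equation}

\section{Kleinian Groups}\label{app:K}

Let $\Gamma$ be a non-elementary discrete group of isometries of $\Hy^d$, with
critical exponent $\delta$. For $y\in\Gamma o$, let $S_y\subset\Sp^m$ be the cap of
radius $c_3e^{-|y|}$ about the direction of $y$. Sullivan's shadow lemma \cite{Sul}
states that, if $c_3$ is large, then the Patterson measure $\mu$, a probability
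measure on $\Sp^m$, satisfies
\begin{equation}\label{eq:shadow}
\mu(S_y)\ge ce^{-\delta|y|}\qquad\text{for all }y\in\Gamma o.
\end{equation}

Let $\Lambda_R$ be the compact set of all $v\in\Sp^m$ such that the ray $[o,v)$ stays
within $R$ of $\Gamma o$. The theorem of Bishop and Jones \cite{BJ}, in the form given
by Stratmann \cite{Str}, states that the conical limit set has dimension $\delta$,
and that
\begin{equation}\label{eq:BJ}
\sup_R\ \dimh\Lambda_R=\delta.
\end{equation}

\end{document}
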